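# Dynamic Conjunctive Queries, Generalized Core Spanners, and Reachability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freydenberger and Thompson (ICDT 2020) proved that core spanners can be maintained in DynCQ, where the update formulas are conjunctive queries, and that generalized core spanners can be maintained in DynFO. Whether these two classes differ is a question of Zeume and Schwentick (ICDT 2014). We separate them in three settings, with no bound on the arity of the auxiliary relations. In particular, some generalized core spanner cannot be maintained by conjunctive queries if the program starts on a given document and is initialized in first-order logic with regular constraints and arbitrary numerical predicates. The classes also differ on databases with arbitrary isomorphism-invariant initialization, and on initially empty inputs with built-in addition.

For initially empty inputs that carry only an order, the question stays open. In that setting, we show that DynCQ contains reachability in directed graphs under insertions and deletions. This strengthens the theorem of Datta, Kulkarni, Mukherjee, Schwentick, and Zeume (JACM 2018) that reachability is in DynFO.

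**Keywords:** document spanners, dynamic complexity, conjunctive queries, lower bounds, reachability

## 1 Introduction

Document spanners, due to Fagin, Kimelfeld, Reiss, and Vansummeren [10], extract tables of intervals from a text and combine these tables with relational algebra. *Core spanners* use union, projection, join, and string equality. *Generalized core spanners* may also use difference.

Dynamic complexity [7, 24] asks which logic is needed to keep the result of a query up to date while the input changes. A dynamic program stores auxiliary relations and redefines each of them by a formula after every update. First-order formulas give the class DynFO, and conjunctive queries give DynCQ.

Freydenberger and Thompson [12] placed core spanners in DynCQ and generalized core spanners in DynFO. They point out that these bounds might coincide, as it is not known whether DynCQ is weaker than DynFO. That question goes back to Zeume and Schwentick [27], who also ask about the intermediate class Dyn∃FO of existential updates with negated atoms. It cannot be settled by comparing the static logics, because auxiliary relations make many static differences disappear [27].

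The present paper gives both lower and upper bounds for DynCQ. As usual in dynamic complexity, one has to say how a program starts. Our results are as follows.

| Initial input | Initialization | Result |
|---|---|---|
| any document | first-order, with regular constraints and all numerical predicates | a generalized core spanner is not in DynCQ (Theorem 3.7) |
| any database | any invariant mapping, with numbers | a first-order query is not in DynCQ (Theorem 4.1), but reachability is (Theorem 5.3) |
| empty | first-order, with $<,+$ | DynCQ ⊊ DynFO (Theorem 4.3) |
| empty | first-order, with $<,+,\times$ | DynCQ ⊊ Dyn∃FO ⊊ DynFO, unless the polynomial hierarchy collapses (Theorem 4.4) |
| empty | first-order, with $<$ | reachability is in DynCQ (Theorem 5.3) |

The programs of [12] work in the setting of the first row. Hence, in that setting, the difference operator provably raises the dynamic complexity of spanners. The last row is the exact setting of [12], and we do not separate the classes there. Instead, we show that the best-known query in DynFO cannot separate them.

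**Related work.** Gelade, Marquardt, and Schwentick [13] and Zeume and Schwentick [26] proved lower bounds for quantifier-free programs. They use the fact that a short update sequence inspects only a small part of the state, and our Lemma 3.1 is a one-sided version of this idea. Barloy, Tschirbs, Vortmeier, and Zeume [1] characterized the regular languages that existential positive formulas can maintain with *unary* auxiliary relations. Programs that start on a non-empty input were studied by Grädel and Siebertz [15] for logical initialization, and in [26] for invariant initialization. We know of no earlier separation of DynCQ from DynFO for unrestricted arity in any of the settings above.

Reachability was shown to be in DynFO by Datta et al. [4], which confirmed a conjecture of Patnaik and Immerman [24]. Our program is closest to the later one of Datta, Mukherjee, Vortmeier, and Zeume [6]. They maintain a matrix inverse modulo many primes, discard primes that fail, and start over periodically with the technique from [5]. The algebraic approach goes back to Hesse [17] and Sankowski [25]. What is new here is that all of this, including the restarts and the arithmetic, can be arranged without negation and universal quantifiers. As a consequence, the DynFO bound for conjunctive regular path queries that was noted by Muñoz, Vortmeier, and Zeume [20] drops to DynCQ.

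**Structure of the paper.** Section 2 fixes the definitions. Section 3 proves the lower bound for spanners, and Section 4 proves the other separations. Section 5 deals with reachability, and Section 6 discusses what remains open. Two routine proofs are given in the appendix.

## 2 Preliminaries

We write $[n]$ for $\{1,\dots,n\}$ and $\mathbb F_q$ for the field with $q$ elements.

### 2.1 Document Spanners

A *span* of a word is an interval of its positions. A *spanner* maps each word to a table of spans whose columns are named by variables. A *regex formula* is a regular expression that may contain subexpressions $x\{\cdots\}$. Each way of matching it against the whole word yields a row, in which $x$ is the span matched by that subexpression.

Core spanners are built from regex formulas with $\cup$, $\pi$, $\bowtie$, and the selection $\xi^=_{x,y}$, which keeps the rows in which $x$ and $y$ span equal strings. Generalized core spanners may also use $\setminus$. A spanner without variables *defines* the language of those words on which its result is not empty. See [10] for details.

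### 2.2 Dynamic Complexity

As in [12], a *word-structure* has the domain $[n+1]$, the order $<$, a constant for the last element, and disjoint sets $R_\zeta\subseteq[n]$ for the letters $\zeta\in\Sigma$. Positions may be unused. We write $w$ for the word that it represents and $w[x,y]$ for the part on the positions $x,\dots,y$. An update writes a letter at one position or erases it. For databases and graphs, an update inserts or deletes one tuple. Every update must change the input.

A *state* consists of a domain, built-in relations, input relations, and auxiliary relations. A *fact* of a state is a true statement $R(\vec u)$, where $R$ is an input relation or an auxiliary relation.

A *dynamic program* has an initialization and, for each auxiliary relation and each kind of update, an update formula. This formula receives the updated position or tuple as a parameter, and it is evaluated on the new input and the old auxiliary relations. The program *maintains* a query if a designated auxiliary relation always equals the result of the query. For a Boolean query, we say that the program *accepts* when this relation is true.

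We call a formula *positive* if it is built from atoms with $\land$, $\lor$, and $\exists$, and we call a program positive if its update formulas are. Positive formulas are equivalent to unions of conjunctive queries. Unions can be eliminated from dynamic programs [27], and first-order initialization suffices for this (see Section 2.3 of [12]). We therefore define DynCQ through positive programs. The class Dyn∃FO also allows negated atoms, and DynFO allows all first-order formulas.

Positive formulas are closed under substitution. Hence, a positive program may carry out any fixed number of positive steps during one update.

### 2.3 Initialization

Let DynC be one of the three classes. We use the following settings.

**Empty input.** In DynC, the domain is ordered, the input is initially empty, and the initialization is first-order. The classes DynC(+) and DynC(+,×) have the graphs of the respective operations as further built-in relations. Full arithmetic is the choice made in [24].

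**Documents.** In $\mathsf{DynC}^{\mathrm{doc}}$, the program starts on an arbitrary word-structure and is initialized by *document formulas*. These are first-order formulas with three kinds of atoms:

- the atoms $R_\zeta(x)$;
- regular constraints $w[x,y]\in K$, for any regular language $K$;
- arbitrary relations on the natural numbers, applied to elements $x$ and to their ranks $|w[1,x]|$.

**Databases.** In $\mathsf{DynC}^{\mathrm{inv}}$, the program starts on an arbitrary database $\mathcal D$ with an unordered domain $D$. Auxiliary relations may also use a separate sort of numbers $\{0,\dots,|D|\}$. The initialization is any mapping with $\mathrm{Init}(\tau(\mathcal D))=\tau(\mathrm{Init}(\mathcal D))$ for all permutations $\tau$ of $D$, where $\tau$ fixes the numbers. Thus, it can use counting, arithmetic, and recursion, and it need not even be computable.

**Proposition 2.1** (from [12]). *Core spanners are in $\mathsf{DynCQ}^{\mathrm{doc}}$, and generalized core spanners are in $\mathsf{DynFO}^{\mathrm{doc}}$.*

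*Proof.* Each auxiliary relation of the programs in Section 3 of [12] is at all times given by a fixed first-order formula over letters, order, regular constraints, and equality of subwords. Equality of subwords can be expressed by comparing letters whose ranks have the same offset. Hence, document formulas define the state that these programs reach on any given word-structure. ∎

## 3 Generalized Core Spanners are not in $\mathsf{DynCQ}^{\mathrm{doc}}$

We first show that acceptance by a positive program has a short certificate. We then construct documents on which no short certificate can be correct.

Write all update formulas of a positive program as unions of conjunctive queries. The *width* of the program is the least $c\ge1$ such that each of these conjunctive queries has at most $c$ atoms.

**Lemma 3.1.** *Suppose that a positive program of width $c$ accepts after a sequence $\alpha$ of $k$ updates has been applied to a state $\mathcal S$. Then there is a set $\Phi$ of at most $c^k$ facts of $\mathcal S$ with the following property. If $\mathcal S'$ has the same domain and built-in relations, satisfies $\Phi$, and admits $\alpha$, then the program also accepts after $\alpha$ has been applied to $\mathcal S'$.*

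*Proof.* Consider one update. An input fact of the new state is either created by the update or is an old fact that the update leaves alone. An auxiliary fact of the new state is witnessed by an assignment that satisfies one conjunctive query. Each of its at most $c$ atoms is built-in, an old auxiliary fact, or a new input fact. So every new fact is guaranteed by at most $c$ old facts. Apply this $k$ times, starting with the fact that expresses acceptance. ∎

The bound $c^k$ does not depend on the size of the input. Our hard language allows $k$ updates to pose a question that concerns far more than $c^k$ places in the document.

**Definition 3.2.** Let $\Sigma=\{\mathtt 0,\mathtt 1,\mathtt a,\#\}$. A *name* in a word is a subword from $\mathtt a^+$ that has $\#$ on both sides. An occurrence of a name is *selected* if the nearest digit to its left is $\mathtt 1$. The language $L_{\mathrm{cov}}$ consists of the words in which every name that occurs has a selected occurrence.

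**Example 3.3.** One can think of each digit as a flag at the start of a line. The word $\mathtt{1\#a\#\,0\#a\#\#aa\#}$ is not in $L_{\mathrm{cov}}$, as $\mathtt{aa}$ occurs only in the second line. Changing $\mathtt 0$ to $\mathtt 1$ gives a word in $L_{\mathrm{cov}}$.

**Lemma 3.4.** *The language $L_{\mathrm{cov}}$ is defined by a generalized core spanner.*

*Proof.* Let $\beta_1:=\Sigma^*\#\,x\{\mathtt a^+\}\,\#\Sigma^*$ and $\beta_2:=\Sigma^*\mathtt 1(\mathtt a\lor\#)^*\#\,y\{\mathtt a^+\}\,\#\Sigma^*$. These extract all occurrences and all selected occurrences of names. The required spanner is
$$\Sigma^*\setminus\pi_\emptyset\bigl(\beta_1\setminus\pi_x\,\xi^=_{x,y}(\beta_1\bowtie\beta_2)\bigr).\qquad∎$$

We now construct the documents. Fix integers $\lambda\ge k\ge1$ and a morphism $h$ from $\Sigma^*$ to a finite monoid. Choose $\omega\geq1$ such that $h(\mathtt a^\omega)$ is idempotent. Let $q\ge\lambda$ be a prime. All asymptotic notation in this section refers to $q\to\infty$.

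Let $X:=[\lambda]\times\mathbb F_q^k$ and $N:=|X|=\lambda q^k$. Let $\mathcal F$ be the set of the $q^k$ polynomials over $\mathbb F_q$ of degree less than $k$. Each $\vec p\in\mathcal F^k$ describes a *curve* of $\lambda$ points,
$$e(\vec p):=\bigl\{\bigl(i,(p_1(i),\dots,p_k(i))\bigr)\mid i\in[\lambda]\bigr\}\subseteq X.$$
These sets form a polynomial design of the kind used by Nisan and Wigderson [22].

Number the elements of $X$ from $1$ to $N$. If $x$ has the number $\nu$, let $\langle x\rangle:=\#\mathtt a^{\omega\nu}\#$. We also use a dummy $\langle *\rangle:=\#\mathtt a^{\omega(N+1)}\#$. All these words have the same image under $h$. For $T\in\{0,1\}^X$, the word $w_T$ is the concatenation of the following pieces, in an order that does not depend on $T$:

- the word $\mathtt 1\langle *\rangle$;
- for each $j\in[k]$ and $p\in\mathcal F$, the *line* $(j,p)$, which consists of $\mathtt 0$ followed by all $\langle (i,v)\rangle$ with $v_j\ne p(i)$;
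- for each $x\in X$, the *block* of $x$, which is $\mathtt 1\langle x\rangle\mathtt 0\langle *\rangle$ if $T_x=1$, and $\mathtt 1\langle *\rangle\mathtt 0\langle x\rangle$ if $T_x=0$.

We represent $w_T$ by the word-structure with domain $[|w_T|+1]$. For $\vec p\in\mathcal F^k$, let $\alpha_{\vec p}$ be the sequence of $k$ updates that changes the digits of the lines $(1,p_1),\dots,(k,p_k)$ to $\mathtt 1$.

**Lemma 3.5.**

1. *All $w_T$ have the same length $n=O(N^3)$, and $\alpha_{\vec p}$ does not depend on $T$.*
2. *The sequence $\alpha_{\vec p}$ turns $w_T$ into a word of $L_{\mathrm{cov}}$ if and only if $T_x=1$ for all $x\in e(\vec p)$.*
3. *Let $\varphi$ be a document formula whose regular languages are recognized by $h$. For every tuple $\vec u$, the truth value of $\varphi(\vec u)$ in $w_T$ is computed from $T$ by a circuit of depth $O(1)$ and size $N^{O(1)}$, with AND and OR gates of unbounded fan-in and with negations. The bounds do not depend on $\vec u$.*

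*Proof.* The two versions of a block have the same length. There are $kq^k\le N$ lines and $N$ blocks, and each holds $O(N)$ names of length $O(N)$. This proves (1).

The names that occur are those of the elements of $X$ and the dummy, which always has a selected occurrence. The name of $x=(i,v)$ is in one of the $k$ changed lines if and only if $v_j\ne p_j(i)$ for some $j$, that is, if and only if $x\notin e(\vec p)$. Otherwise, it can be selected only in its block, and this happens exactly if $T_x=1$. This proves (2).

For (3), consider the atoms. Numerical atoms do not depend on $T$, as the ranks do not. The letter at a position depends on at most one bit of $T$. The two versions of a block have the same image under $h$, so $h(w_T[u,u'])$ depends only on the bits of the at most two blocks that contain $u$ and $u'$. Hence, each atom depends on at most two bits. Replacing the quantifiers by gates of fan-in $n+1$ gives the circuit. ∎

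A coordinate $x$ is *sensitive* for a Boolean function $f$ at $T$ if flipping $T_x$ changes $f(T)$. We need the following consequence of the switching lemma, which is proved in the appendix.

**Lemma 3.6.** *Fix $b$ and $d$. If $f\colon\{0,1\}^N\to\{0,1\}$ has a circuit of depth $d$ and size $N^b$, then the fraction of inputs at which $f$ has at least $\sqrt N$ sensitive coordinates is $2^{-\Omega(\log^2N)}$.*

A single fact may well have more sensitive coordinates than a curve has points. But if $k$ is large compared to the arity of the program, there are many more curves than facts. Then a random curve contains only a few sensitive coordinates of *every* fact, and so it does not matter which facts the existential quantifiers choose.

**Theorem 3.7.** *The language $L_{\mathrm{cov}}$ is not in $\mathsf{DynCQ}^{\mathrm{doc}}$. Hence, some generalized core spanner is not in $\mathsf{DynCQ}^{\mathrm{doc}}$, and $\mathsf{DynCQ}^{\mathrm{doc}}\subsetneq\mathsf{DynFO}^{\mathrm{doc}}$.*

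*Proof.* Assume that a positive program of width $c$ maintains $L_{\mathrm{cov}}$, and let $C\ge1$ bound the arities of its relations. Choose $h$ so that it recognizes all regular languages in the initialization, and set
$$k:=6C+2,\qquad \lambda:=k\,c^k.$$
Let $\mathcal S_T$ be the initial state on $w_T$. There are $O(N^{3C})$ statements $R(\vec u)$ that could be facts of $\mathcal S_T$. We view each of them as a Boolean function of $T$.

Choose $T\in\{0,1\}^X$ and $\vec p\in\mathcal F^k$ independently and uniformly, and consider three events.

- **(A)** We have $T_x=1$ for all $x\in e(\vec p)$.
- **(B)** Some statement has at least $\sqrt N$ sensitive coordinates at $T$.
- **(C)** Some statement has fewer than $\sqrt N$ sensitive coordinates at $T$, and at least $k$ of them are in $e(\vec p)$.

Event (A) has probability $2^{-\lambda}$, which does not depend on $q$. Event (B) has probability $o(1)$, by Lemma 3.5(3), Lemma 3.6, and a union bound.

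To bound (C), fix $T$ and a statement with fewer than $\sqrt N$ sensitive coordinates. There are at most $N^{k/2}$ sets of $k$ such coordinates. A set of $k$ points can lie on a curve only if the points have distinct first components. In that case, by interpolation, it lies on $e(\vec p)$ for exactly one $\vec p$. As $|\mathcal F^k|=(N/\lambda)^k$, event (C) has probability at most
$$O(N^{3C})\cdot N^{k/2}\cdot(\lambda/N)^k=O(1/N).$$

Hence, for large $q$, there are $T$ and $\vec p$ for which (A) holds and both (B) and (C) fail. By (A) and Lemma 3.5(2), the program accepts after $\alpha_{\vec p}$ is applied to $\mathcal S_T$. Let $\Phi$ be the set from Lemma 3.1. Each of its at most $c^k$ facts has at most $k-1$ sensitive coordinates in $e(\vec p)$. Since $(k-1)c^k<\lambda$, some $x\in e(\vec p)$ is sensitive for none of them.

Obtain $T'$ from $T$ by setting the bit of $x$ to $0$. Then $\mathcal S_{T'}$ satisfies $\Phi$, so the program accepts after $\alpha_{\vec p}$ is applied to $\mathcal S_{T'}$. This contradicts Lemma 3.5(2). The remaining claims follow from Lemma 3.4 and Proposition 2.1. ∎

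The theorem also restricts programs that start on the empty word. No positive program for $L_{\mathrm{cov}}$ can keep auxiliary relations that are always defined by fixed document formulas, as such a program could be started anywhere. In particular, the construction of [12] cannot be extended to $L_{\mathrm{cov}}$ by storing the results of finitely many further generalized core spanners.

## 4 DynCQ and DynFO in Other Settings

### 4.1 Databases

On unordered databases, we need no bound on the complexity of the initialization. Let $E$ be binary and $M$ unary. The first-order query Cover asks whether every element that has an $E$-successor has one in $M$. The next proof uses many parallel copies of the gadget of Cai, Fürer, and Immerman [3].

**Theorem 4.1.** *Cover is not in $\mathsf{DynCQ}^{\mathrm{inv}}$. Hence, $\mathsf{DynCQ}^{\mathrm{inv}}\subsetneq\mathsf{DynFO}^{\mathrm{inv}}$.*

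*Proof.* Assume that a positive program of width $c$ maintains Cover, and let $C\ge2$ bound all arities. Set $k:=C+1$ and $L:=Cc^k+1$. The database $\mathcal D$ has two kinds of elements:

- for each $j\in[k]$, the *class* $j$ of all $u(j,a)$ with $a\in\{0,1\}^L$;
- for each $\ell\in[L]$, the *gadget* $\ell$ of all $y(\ell,s)$, where $s\in\{0,1\}^k$ has an even number of ones.

The relation $E$ consists of the pairs $(y(\ell,s),u(j,a))$ with $s_j\ne a_\ell$, and $M$ is empty. Let $\mathcal S$ be the initial state on $\mathcal D$.

Let $\alpha$ insert $u(1,\vec 1),u(2,\vec 0),\dots,u(k,\vec 0)$ into $M$. An element $y(\ell,s)$ could lack a successor among these only for $s=(1,0,\dots,0)$, which is not allowed. So the program accepts after $\alpha$. The set $\Phi$ from Lemma 3.1 mentions at most $Cc^k$ elements. Fix a gadget $\ell$ from which it mentions none.

Let $\tau$ be the permutation that flips the bit $a_\ell$ in all elements of class $1$ and fixes everything else. By invariance, the initial state on $\tau(\mathcal D)$ is $\tau(\mathcal S)$. In $\tau(\mathcal D)$, the element $y(\ell,\vec 0)$ has successors, but $\alpha$ inserts none of them. To reach a contradiction, it therefore suffices to show that $\tau(\mathcal S)$ satisfies $\Phi$. As $\tau=\tau^{-1}$, this means that $\mathcal S$ satisfies $R(\tau(\vec v))$ for each $R(\vec v)\in\Phi$.

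Since $k>C$, the tuple $\vec v$ misses some class $j$. If $j=1$, then $\tau(\vec v)=\vec v$. Otherwise, let $\gamma$ flip $a_\ell$ in the classes $1$ and $j$, and flip $s_1$ and $s_j$ in the gadget $\ell$. Then $\gamma$ is an automorphism of $\mathcal D$, and by invariance also of $\mathcal S$. As $\vec v$ misses both class $j$ and gadget $\ell$, we have $\tau(\vec v)=\gamma(\vec v)$. In both cases, $R(\tau(\vec v))$ holds in $\mathcal S$. ∎

**Corollary 4.2.** *$\mathsf{DynCQ}^{\mathrm{inv}}$ is not closed under complement, and $\mathsf{DynCQ}^{\mathrm{inv}}\subsetneq\mathsf{Dyn}\exists\mathsf{FO}^{\mathrm{inv}}$.*

*Proof.* A positive program can store inequality, the successor relation on numbers, and the complements of $E$ and $M$. With these, it can maintain for each element the number of its successors and the number of its successors in $M$. Cover fails if and only if, for some element, the first number is positive and the second is zero. So the complement of Cover is in $\mathsf{DynCQ}^{\mathrm{inv}}$.

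Following [27], let the program also store the answer that it would give after each possible next update. This is a positive formula over the current state. A single negated atom then updates the answer to Cover. ∎

### 4.2 Empty Inputs with Arithmetic

We now use word-structures over one letter, and we write $m$ for the size of the domain. The queries in this subsection depend on $m$ as well as on $|w|$. Let $\alpha_k$ be the sequence that writes the letter at the positions $1,\dots,k$.

Both upper bounds use the same scheme. Suppose that a relation $Z_0$ is definable, and that a fixed formula defines $Z_{j+1}$ from $Z_j$ and $j$. A program stores the *levels* $Z_0,\dots,Z_{m-1}$ in one relation with an additional argument. At each update, it keeps level $0$ and recomputes every other level from the one below. After $t$ updates, all levels up to $t$ are correct. The program also keeps a counter for $|w|$, which is at most $t$.

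The first query is based on the definitions of large numbers by Fischer and Rabin [11].

**Theorem 4.3.** *DynCQ(+) ⊊ DynFO(+).*

*Proof.* Let $B_j:=2^{2^j}$. The query asks whether all of $1,\dots,B_{|w|}$ divide $m$.

For the upper bound, let $Z_j(x,y,z)$ state that $x\le B_j$ and $xy=z$. Addition defines $Z_0$. Moreover, $Z_{j+1}(x,y,z)$ holds if and only if $Z_j(x,y,z)$ holds, or there are $x_1<x_2$ and $x_3$ with
$$x=x_1\cdot x_2+x_3\quad\text{and}\quad z=x_1\cdot(x_2\cdot y)+x_3\cdot y,$$
where all products are taken from $Z_j$. Indeed, these conditions force $x\le(B_j-1)B_j+B_j=B_{j+1}$, and every $x$ with $B_j<x\le B_{j+1}$ has this form with $x_2=B_j$. For $m\ge3$, the number $m-1$ does not divide $m$. So the query is then equivalent to $\forall x\,(Z_{|w|}(x,1,x)\to\exists y\,Z_{|w|}(x,y,m))$. The cases $m\le2$ can be hard-wired.

Now assume that a positive program maintains the query. Take $m$ as an additional argument of the domain, the built-in relations, and the initial auxiliary relations. All of these are then definable in Presburger arithmetic, and hence semilinear [14]. Thus, each is a finite union of projections of the solution sets, over $\mathbb N$, of fixed systems of linear equations.

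Unfold the update formulas along $\alpha_k$. This gives a union of conjunctive queries, each with $2^{O(k)}$ atoms and variables. The parameter of the $j$-th update is $j$, and the input relation after it is $[j]$. Therefore, the set of all $m>k$ for which the program accepts after $\alpha_k$ is a finite union of projections of linear systems. Each system has $2^{O(k)}$ equations and unknowns, and its coefficients have absolute value $O(k)$.

Papadimitriou [23] showed that a system with $e$ equations, $v$ unknowns, and coefficients bounded by $a$ that is solvable over $\mathbb N$ has a solution with entries at most $v(ea)^{2e+1}$. As some $m>k$ is accepted, some accepted $m>k$ is at most $2^{2^{O(k)}}$. But each accepted $m$ is a multiple of $\mathrm{lcm}(1,\dots,B_k)$, which is $2^{\Omega(B_k)}$ by Chebyshev's bound. For large $k$, this is a contradiction. ∎

**Theorem 4.4.** *Unless the polynomial hierarchy collapses, DynCQ(+,×) ⊊ Dyn∃FO(+,×) ⊊ DynFO(+,×).*

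*Proof.* An *instance* is a Boolean formula $\psi$ whose variables are split into blocks $X_1,\dots,X_b$. For an assignment $\sigma$, let $Z_0(\sigma)$ state that $\sigma$ satisfies $\psi$. Let $Z_j(\sigma)$ state that $Z_{j-1}(\sigma')$ fails for some $\sigma'$ that agrees with $\sigma$ outside $X_j$. Then $Z_b$ does not depend on $\sigma$, and for fixed $b\geq1$ it is $\Sigma^p_b$-complete to decide whether $Z_b$ holds.

Encode instances as binary numbers $m>b$, and assignments as elements of $[m]$. With polynomial padding, the following can be done in time $O(\log m)$: recognizing codes, reading off $b$, evaluating $\psi$, and comparing two assignments outside a block. Predicates with this running time are first-order definable on $[m]$ with $+$ and $\times$ [2, 18], so the initialization can provide them.

For $g\in\{1,2\}$, let $Q_g$ ask whether $m$ encodes an instance with $b\le g|w|$ for which $Z_b$ holds. The level scheme shows that $Q_1$ is in Dyn∃FO(+,×). Running it twice per update shows that $Q_2$ is in DynFO(+,×).

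The initial relations of any program, viewed as predicates on $m$ and their arguments in binary, are in $\Sigma^p_d$ for some $d\ge1$. After $\alpha_k$, a program for $Q_g$ decides a $\Sigma^p_{gk}$-hard problem. A positive update keeps all relations in $\Sigma^p_d$. So a positive program for $Q_1$ implies $\Sigma^p_k\subseteq\Sigma^p_d$. An existential update with negated atoms raises the level in the hierarchy by at most one. So such a program for $Q_2$ implies $\Sigma^p_{2k}\subseteq\Sigma^p_{d+k}$. For $k=d+1$, either inclusion collapses the hierarchy. ∎

## 5 Reachability is in DynCQ

The query Reach maps a directed graph to the reflexive and transitive closure of its edge relation. Let $D$ be the set of vertices and $n:=|D|$. A deletion can destroy paths, and a positive formula cannot test which ones. We therefore certify paths by non-zero entries of matrix inverses.

First, we need arithmetic. It can be built up while the program runs, as Etessami [9] observed for DynFO. For an ordered domain with $n\ge2$, identify $D^r$, in lexicographic order, with $\{0,\dots,n^r-1\}$.

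**Lemma 5.1.** *Fix $r,b\ge1$. There is a positive program with first-order initialization whose relations $\mathsf{Add}$ and $\mathsf{Mul}$ contain only correct triples of addition and multiplication on $D^r$. After $t$ updates, they contain all correct triples with entries at most $2^{b(t+1)}$.*

The program doubles the covered range $b$ times per update. The details are in the appendix. Next, we collect the algebraic facts.

**Lemma 5.2.** *Let $A$ be the adjacency matrix of a graph in which at most $m$ vertices are incident with edges, and let $M_\mu:=I-\mu A$.*

1. *For every integer $\mu\ge2$, we have $\det M_\mu\ne0$. The determinant and all entries of the adjugate $\mathrm{adj}\,M_\mu$ have absolute value at most $m!\,\mu^m$.*
2. *If $M_\mu$ is invertible modulo $q\geq2$ and the entry $(x,y)$ of the inverse is not zero, then $y$ is reachable from $x$.*
3. *If $y\ne x$ is reachable from $x$, then $(\mathrm{adj}\,M_\mu)_{xy}\ne0$ for some $\mu\in\{2,\dots,m+1\}$.*
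4. *Let $Y$ be the inverse of $M_\mu$ modulo $q$, and let $M'_\mu$ arise by adding $\delta$ to $A_{uv}$. Then $\det M'_\mu\equiv(1-\delta\mu Y_{vu})\det M_\mu$. If $d(1-\delta\mu Y_{vu})\equiv1$, then $M_\mu'$ has the inverse with entries $Y_{xy}+\delta\mu d\,Y_{xu}Y_{vy}$.*

*Proof.* We have $\det M_\mu\equiv1\pmod\mu$. Also, $M_\mu$ is the identity outside a principal submatrix of order at most $m$, whose entries are bounded by $\mu$. This gives (1).

Modulo $q$, the invertible matrices form a finite group. So the inverse of $M_\mu$ is a power of $M_\mu$, and hence a polynomial in $A$. This gives (2).

For (3), treat $\mu$ as an indeterminate. Then $(\mathrm{adj}\,M_\mu)_{xy}$ is a polynomial of degree less than $m$. As a power series, it equals $\det M_\mu\cdot\sum_j\mu^j(A^j)_{xy}$, which is not zero. So it has fewer than $m$ roots.

Claim (4) is the matrix determinant lemma together with the Sherman–Morrison formula. Both hold over every commutative ring. ∎

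Our program tries all $\mu$ and $q$ at once. If an update makes a matrix singular modulo $q$, then the number $d$ in Lemma 5.2(4) does not exist, and the tuples for this inverse are no longer derived. Thus, discarding a modulus needs no negation. To recover lost moduli, the program keeps rebuilding the current graph from the initial one, at twice the speed of the updates.

**Theorem 5.3.** *Reach is in DynCQ and in $\mathsf{DynCQ}^{\mathrm{inv}}$.*

*Proof.* We treat both settings together. The answer will contain all pairs $(x,x)$, so we can assume $n\ge2$. Let $G^0$ be the initial graph.

*Numbers* are $r$-tuples. In the setting with empty input, they are tuples over $D$, and we run the program from Lemma 5.1. In the invariant setting, they are tuples over the number sort, and the initialization provides the complete relations $\mathsf{Add}$ and $\mathsf{Mul}$. The constants $r\ge3$ and $b$ are chosen at the end. In both settings, the initialization provides the first answer, inequality on $D$, and the order, successor, and zero of the numbers.

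**The auxiliary relations.** We give the pairs of vertices the indices $1,2,\dots$ in the order in which they are first updated. The program stores:

- the number $h$ of indexed pairs;
- the index of each indexed pair, and the set of pairs without an index;
- for $\delta\in\{-1,0,1\}$, the set $\mathsf{Diff}_\delta$ of pairs on which the current adjacency matrix minus the initial one is $\delta$.

All of these have positive update formulas, as inequality is available and each case in their definitions is witnessed by a stored relation.

For $0\le\theta\le h$, let $G_\theta$ be the graph that agrees with the current graph on the pairs of index at most $\theta$, and with $G^0$ on all other pairs. Thus, $G_0=G^0$, and $G_h$ is the current graph. Let $A_\theta$ be the adjacency matrix of $G_\theta$. The main relation $\mathsf{Inv}$ satisfies the following invariant.

> (∗) If $\mathsf{Inv}(\mu,q,\theta,x,y,z)$ holds, then $q\ge2$, $\theta\le h$, the matrix $I-\mu A_\theta$ is invertible modulo $q$, and $z<q$ is the entry $(x,y)$ of its inverse.

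Initially, $\mathsf{Inv}$ contains all tuples with $\theta=0$ that (∗) allows. This initialization is invariant. If $G^0$ is empty, it describes identity matrices and is first-order.

For $\delta\in\{-1,0,1\}$, let $\varphi_\delta(\mu,q,\theta,u,v,x,y,z)$ state that $z<q$ and that there are $z_1,\dots,z_4$ and $d$ with
$$\mathsf{Inv}(\mu,q,\theta,x,y,z_1)\land\mathsf{Inv}(\mu,q,\theta,x,u,z_2)\land\mathsf{Inv}(\mu,q,\theta,v,y,z_3)\land\mathsf{Inv}(\mu,q,\theta,v,u,z_4),$$
$$d(1-\delta\mu z_4)\equiv1\quad\text{and}\quad z\equiv z_1+\delta\mu d z_2z_3\pmod q.$$
To express a congruence, move its negative terms to the other side, add an existentially quantified multiple of $q$ to each side, and evaluate both sides with $\mathsf{Add}$ and $\mathsf{Mul}$. So $\varphi_\delta$ is positive. It never accepts a false congruence, even while $\mathsf{Add}$ and $\mathsf{Mul}$ are incomplete.

**The update.** Let $(u,v)$ be inserted ($\delta=1$) or deleted ($\delta=-1$). The program updates the indices and the relations $\mathsf{Diff}$. Let $i$ be the index of $(u,v)$. The program then performs three steps.

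1. *Repair.* Redefine $\mathsf{Inv}(\mu,q,\theta,x,y,z)$ as
$$\bigl(\theta<i\land\mathsf{Inv}(\mu,q,\theta,x,y,z)\bigr)\lor\bigl(i\le\theta\land\varphi_\delta(\mu,q,\theta,u,v,x,y,z)\bigr).$$
2. *Advance, twice in succession.* Add $(\mu,q,\theta+1,x,y,z)$ to $\mathsf{Inv}$ if there are a pair $(u',v')$ of index $\theta+1$ and a $\delta'$ such that $\mathsf{Diff}_{\delta'}(u',v')$ and $\varphi_{\delta'}(\mu,q,\theta,u',v',x,y,z)$ hold.
3. *Answer.* Output $(x,y)$ if $x=y$, or if $\mathsf{Inv}(\mu,q,h,x,y,z)$ holds for some $\mu$, $q$, and $z>0$.

All three steps are positive.

**Soundness.** The update adds $\delta$ to the entry $(u,v)$ of $A_\theta$ if $i\le\theta$, and leaves $A_\theta$ unchanged otherwise. In the second step, $A_{\theta+1}$ arises from $A_\theta$ by adding $\delta'$ at $(u',v')$. By Lemma 5.2(4), both steps preserve (∗). By Lemma 5.2(2), every pair in the answer is connected by a path.

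**Completeness.** Suppose that $y\ne x$ is reachable from $x$ after $t\ge1$ updates, and let $h$ be the number of indexed pairs at that time. Put $m:=\min(n,2t)$ in the setting with empty input, and $m:=n$ in the invariant setting. Every graph $G_\theta$ up to this time has at most $m$ vertices that are incident with edges, and $1\le h\le\min(t,m^2)$.

We follow one chain of derivations through the last $\ell:=\lceil h/2\rceil$ updates. It starts after update $t-\ell$ at $\theta=0$, where the initial tuples are still present. In the next update, it advances to $\theta=h-2(\ell-1)\in\{1,2\}$. In each later update, it goes through the repair and both advances. After update $t-j$, where $0\le j<\ell$, it is therefore at $\theta=h-2j$. The required pairs already have their indices, since at least $h-j$ pairs are indexed by then. The chain passes through $O(m^2)$ graphs and ends with the current graph. These graphs do not depend on $\mu$ or $q$.

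By Lemma 5.2(3), choose $2\le\mu\le m+1$ such that the entry $(x,y)$ of the adjugate for the current graph is not zero. Multiply this entry by the determinants $\det(I-\mu A)$ of all graphs on the chain. By Lemma 5.2(1), the product is a non-zero integer with $O(m^3\log m)$ bits. Hence, some prime $q=m^{O(1)}$ does not divide it.

Every matrix on the chain is invertible modulo $q$. By Lemma 5.2(4), the number $d$ exists in every step. Provided that the required arithmetic is available, induction along the chain shows that $\mathsf{Inv}$ contains all entries of each of these inverses. The entry $(x,y)$ of the last inverse is not zero, so $(x,y)$ is in the answer.

**The size of the numbers.** All numbers used on the chain are polynomially bounded in $h$, $\mu$, and $q$. As $m\ge2$, they are less than $m^a$ for an absolute constant $a\ge3$. Choose $r:=a$, so that all of them are represented. This completes the proof for the invariant setting.

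For the setting with empty input, choose $b:=2a$. The chain starts after $t-\ell\ge\lfloor t/2\rfloor$ updates. By Lemma 5.1, arithmetic is then complete on all represented numbers up to
$$2^{2a(\lfloor t/2\rfloor+1)}\ge2^{a(t+1)}\ge(2t)^a\ge m^a.\qquad∎$$

**Example 5.4.** Take the path $1\to2\to3$ and $\mu=2$. The entry $(1,3)$ of the inverse is $4$. Inserting the edge $(3,1)$ requires a $d$ with $d(1-2\cdot4)\equiv1$. There is none for $q=7$, so these tuples disappear, while the tuples for $q=5$ are repaired. If the edge is deleted again, later advances can rebuild the inverse modulo $7$.

A *regular path query* returns the pairs of vertices of an edge-labeled graph that are connected by a path with a label in a fixed regular language. A *conjunctive regular path query* is a conjunctive query over such relations.

**Corollary 5.5.** *On arbitrary edge-labeled graphs, all unions of conjunctive regular path queries are in DynCQ.*

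*Proof.* For each regular language, take an NFA without ε-transitions in which all transitions into the same state carry the same letter. Let $Q$ be its set of states. Each edge of the product graph on $D\times Q$ stems from exactly one labeled edge. So an update causes a fixed sequence of at most $|Q|^2$ updates of the product graph. We run the program from Theorem 5.3 on $D\times Q$, ordered lexicographically, and store each of its relations as finitely many relations over $D$. The query is a positive formula over the resulting answers. ∎

## 6 Conclusions

For documents, the two upper bounds of [12] are provably different once programs start on a given text with document formulas: conjunctive queries then maintain all core spanners, but not all generalized core spanners. For databases with invariant initialization, they maintain the transitive closure, but not the first-order query Cover.

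We have not separated DynCQ from DynFO for empty inputs with only an order, nor for arbitrary precomputation. Theorems 4.3 and 4.4 do not transfer to these settings, as their queries rely on built-in arithmetic and on a restricted initialization. The language $L_{\mathrm{cov}}$ is a natural candidate, but a program that builds $w_T$ letter by letter has time to compute parities of the bits of $T$, and then Lemma 3.6 no longer applies. Using Lemma 3.1 alone would require a lower bound for static data structures with polynomial space, about $N^k$ queries, and $c^k$ probes. This is outside the range of the known explicit bounds [8, 16].

Finally, the program from Section 5 certifies only the presence of paths. We do not know whether the complement of Reach is in DynCQ.

## References

1. C. Barloy, F. Tschirbs, N. Vortmeier, T. Zeume. Algebraic characterizations of classes of regular languages in DynFO. *STACS*, 2026.
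2. D. A. M. Barrington, N. Immerman, H. Straubing. On uniformity within NC¹. *J. Comput. Syst. Sci.* 41(3), 1990.
3. J.-Y. Cai, M. Fürer, N. Immerman. An optimal lower bound on the number of variables for graph identification. *Combinatorica* 12(4), 1992.
4. S. Datta, R. Kulkarni, A. Mukherjee, T. Schwentick, T. Zeume. Reachability is in DynFO. *J. ACM* 65(5), 2018.
5. S. Datta, A. Mukherjee, T. Schwentick, N. Vortmeier, T. Zeume. A strategy for dynamic programs: Start over and muddle through. *Log. Methods Comput. Sci.* 15(2), 2019.
6. S. Datta, A. Mukherjee, N. Vortmeier, T. Zeume. Reachability and distances under multiple changes. *ICALP*, 2018.
7. G. Dong, J. Su, R. Topor. Nonrecursive incremental evaluation of Datalog queries. *Ann. Math. Artif. Intell.* 14, 1995.
8. Z. Dvir, A. Golovnev, O. Weinstein. Static data structure lower bounds imply rigidity. *STOC*, 2019.
9. K. Etessami. Dynamic tree isomorphism via first-order updates. *PODS*, 1998.
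10. R. Fagin, B. Kimelfeld, F. Reiss, S. Vansummeren. Document spanners: A formal approach to information extraction. *J. ACM* 62(2), 2015.
11. M. J. Fischer, M. O. Rabin. Super-exponential complexity of Presburger arithmetic. *SIAM-AMS Proceedings* 7, 1974.
12. D. D. Freydenberger, S. M. Thompson. Dynamic complexity of document spanners. *ICDT*, 2020.
13. W. Gelade, M. Marquardt, T. Schwentick. The dynamic complexity of formal languages. *ACM Trans. Comput. Log.* 13(3), 2012.
14. S. Ginsburg, E. H. Spanier. Semigroups, Presburger formulas, and languages. *Pacific J. Math.* 16(2), 1966.
15. E. Grädel, S. Siebertz. Dynamic definability. *ICDT*, 2012.
16. V. Guruswami, X. Lyu, W. Yuan. Cell-probe lower bounds via semi-random CSP refutation: Simplified and the odd-locality case. arXiv:2507.22265, 2025.
17. W. Hesse. The dynamic complexity of transitive closure is in DynTC⁰. *Theor. Comput. Sci.* 296(3), 2003.
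18. N. Immerman. *Descriptive Complexity*. Springer, 1999.
19. N. Linial, Y. Mansour, N. Nisan. Constant depth circuits, Fourier transform, and learnability. *J. ACM* 40(3), 1993.
20. P. Muñoz, N. Vortmeier, T. Zeume. Dynamic graph queries. *ICDT*, 2016.
21. N. Nisan, M. Szegedy. On the degree of Boolean functions as real polynomials. *Comput. Complex.* 4, 1994.
22. N. Nisan, A. Wigderson. Hardness vs randomness. *J. Comput. Syst. Sci.* 49(2), 1994.
23. C. H. Papadimitriou. On the complexity of integer programming. *J. ACM* 28(4), 1981.
24. S. Patnaik, N. Immerman. Dyn-FO: A parallel, dynamic complexity class. *J. Comput. Syst. Sci.* 55(2), 1997.
25. P. Sankowski. Dynamic transitive closure via dynamic matrix inverse. *FOCS*, 2004.
26. T. Zeume, T. Schwentick. On the quantifier-free dynamic complexity of reachability. *Inf. Comput.* 240, 2015.
27. T. Zeume, T. Schwentick. Dynamic conjunctive queries. *J. Comput. Syst. Sci.* 88, 2017. Conference version in *ICDT*, 2014.

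## A Proofs for Sections 3 and 5

### A.1 Proof of Lemma 3.6

We use two known results on the degree of Boolean functions as real polynomials.

- Let $f$ have a circuit of size $M$ and depth $d$. Let the random restriction $\rho$ leave each variable free with probability $p=10^{-d}s^{-(d-1)}$ and fix it uniformly otherwise. Then $\Pr[\deg(f|_\rho)>s]\le M2^{-s}$ [19].
- A Boolean function of degree at most $s$ has at most $2s^2$ sensitive coordinates at every input [21].

Set $s:=\lceil\log_2^2N\rceil$. Generate $\rho$ by choosing a uniform input $T$, choosing the free variables independently of $T$, and fixing all others according to $T$.

Suppose that $f$ has at least $\sqrt N$ sensitive coordinates at $T$. The number of these that stay free is binomially distributed with mean at least $p\sqrt N$. For large $N$, this mean exceeds both $4s^2$ and $8$. By Chebyshev's inequality, more than $2s^2$ of them then stay free with probability at least $1/2$. They are sensitive for $f|_\rho$ at the restriction of $T$, so $\deg(f|_\rho)>s$. Hence, the fraction of such $T$ is at most $2N^b2^{-s}=2^{-\Omega(\log^2N)}$. ∎

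### A.2 Proof of Lemma 5.1

Start with all triples $(x,0,x)$ and $(x,1,x+1)$ in $\mathsf{Add}$, and with all triples $(x,0,0)$ and $(x,1,x)$ in $\mathsf{Mul}$, as far as their entries are represented. These relations are first-order definable from the order. A *round* applies the following positive rules simultaneously.

- Add $(x,y,z)$ to $\mathsf{Add}$ if $\mathsf{Add}(y_1,y_2,y)$, $\mathsf{Add}(x,y_1,z')$, and $\mathsf{Add}(z',y_2,z)$ hold for some $y_1,y_2,z'$.
- For each $(x,y',z')$ in $\mathsf{Mul}$, add $(x,\,y'+y',\,z'+z')$ and $(x,\,(y'+y')+1,\,(z'+z')+x)$ to $\mathsf{Mul}$. Each of the two triples is added if its sums can be looked up in $\mathsf{Add}$.

Only correct triples are added. We claim that after $j$ rounds, $\mathsf{Add}$ contains all correct $(x,y,z)$ with $y\le2^j$, and $\mathsf{Mul}$ contains all correct $(x,y,z)$ with $y,z\le2^j$. This holds for $j=0$.

For a sum with $y\le2^{j+1}$, split $y$ into $y_1,y_2\le2^j$ and apply the first rule. For a product with $2\le y\le2^{j+1}$ and $z\le2^{j+1}$, let $y':=\lfloor y/2\rfloor$ and $z':=xy'$. Then $x$, $y'$, and $z'$ are at most $2^j$, so the second rule applies. This proves the claim.

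The program performs $b$ rounds in its initialization and $b$ rounds in each update. ∎
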